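# Survival of the first-order transition in the entanglement PNJL model with vector interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 2-flavor Polyakov–Nambu–Jona-Lasinio model is studied in the version where the scalar and vector couplings have the same dependence on the Polyakov loop. Vector repulsion is commonly expected to drive the critical end point to zero temperature and then to remove it. It is proved at the mean-field level that in this model the first-order transition never disappears. The zero-temperature problem is reduced exactly to two NJL equations of state, which cross for every vector coupling $G_v>0$. The transition persists up to a temperature that stays away from zero as $G_v\to\infty$. For the standard parameters, the polynomial Polyakov potential and $0\le\Phi=\bar\Phi\le1$, every isotherm up to 155 MeV contains a first-order transition whenever $G_v\ge G_s$. For the logarithmic potential the same holds up to 125 MeV at all sufficiently large $G_v$.

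## I. INTRODUCTION

The existence of a first-order transition in dense strongly interacting matter is a central question about the QCD phase diagram. Because of the sign problem of lattice QCD, it is mostly addressed in effective approaches such as the Nambu–Jona-Lasinio (NJL) model and its Polyakov-loop extension (PNJL) [1–3].

In these models the answer depends on the vector interaction. At fixed quark density $\rho$ it adds the convex term $G_v\rho^2$ to the energy [4]. The critical end point then moves to lower temperature and disappears at a finite $G_v$ [5–7].

To bring the chiral and deconfinement crossovers together, Sakai et al. [8] made the scalar coupling a function of the Polyakov loop $\Phi$. This is the entanglement PNJL (EPNJL) model. Sugano et al. [9] gave the vector coupling the same dependence, obtained $G_v=0.33G_s$ from lattice data, and took $\Phi=0$ in cold matter. Friesen, Kalinovsky and Toneev [10] computed the phase diagram of this model. They favored $G_v\gtrsim G_s$ and concluded that increasing $G_v$ weakens the first-order transition until the critical point is lost.

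The closest work to ours is that of Mattos, Frederico and Lourenço [11], extended to three flavors in Ref. [12]. They multiplied both couplings by $1-\Phi^2$ and added a temperature-independent Polyakov potential taken from Ref. [13]. For selected parameters they found numerically a first-order deconfinement transition at $T=0$ driven by the vector term. They regarded the added potential as necessary, the NJL model being otherwise recovered. A recent alternative uses a potential that depends on the chemical potential [14].

This paper shows analytically that the unmodified EPNJL model has a first-order transition at every $G_v>0$, and bounds its extent in temperature. Let $T_E(G_v)$ be the highest temperature below which the equilibrium state is discontinuous in $\mu$ on every isotherm. The results are as follows.

- **(A)** At $T=0$ the density jumps for every $G_v>0$.
- **(B)** For every $G_0>0$ there is $T_*>0$ such that $T_E\ge T_*$ for all $G_v\ge G_0$. This holds for both standard Polyakov potentials and does not require $\Phi=\bar\Phi$.
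- **(C)** For the polynomial potential and the parameters of Ref. [10], with $\Phi=\bar\Phi$, one has $T_E\ge130$ MeV for all $G_v\ge G_s/2$ and $T_E\ge155$ MeV for all $G_v\ge G_s$.
- **(D)** For the logarithmic potential, with $\Phi=\bar\Phi$, one has $T_E\ge125$ MeV for all sufficiently large $G_v$.

## II. EPNJL WITH VECTOR INTERACTION

The Lagrangian is [9,10]

$$
\mathcal L=\bar q(i\gamma_\mu D^\mu-m_0)q+hG_s\left[(\bar qq)^2+(\bar qi\gamma_5\vec\tau q)^2\right]-hG_v(\bar q\gamma_\mu q)^2-\mathcal U, \tag{1}
$$

$$
h=1-\alpha_1\Phi\bar\Phi-\alpha_2(\Phi^3+\bar\Phi^3),\qquad \alpha_1=\alpha_2=0.2 . \tag{2}
$$

The loops are kept in the physical range $0\le\Phi,\bar\Phi\le1$, so that $h$ runs from 1 down to $\eta=0.4$. Dimensional quantities are in powers of GeV unless stated otherwise. As in Ref. [10], $\Lambda=0.639$, $m_0=0.0055$, $G_s=5.227$ and $T_0=0.19$.

With $t=T_0/T$, the polynomial potential [2] is

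$$
\begin{aligned}
\mathcal U/T^4&=-\tfrac12b_2\Phi\bar\Phi-\tfrac{0.75}{6}(\Phi^3+\bar\Phi^3)+\tfrac{7.5}{4}(\Phi\bar\Phi)^2,\\
b_2&=6.75-1.95t+2.625t^2-7.44t^3,
\end{aligned}\tag{3}
$$

and the logarithmic potential [3] is

$$
\begin{aligned}
\mathcal U/T^4&=-\tfrac12a\Phi\bar\Phi-1.75t^3\ln H,\qquad a=3.51-2.47t+15.2t^2,\\
H&=1-6\Phi\bar\Phi+4(\Phi^3+\bar\Phi^3)-3(\Phi\bar\Phi)^2 .
\end{aligned}\tag{4}
$$

In terms of the constituent mass $m$ and the shifted chemical potential $\nu$, the mean-field grand potential of Ref. [9] reads

$$
\Omega=\mathcal U+\frac{(m-m_0)^2}{4G_sh}-\frac{(\mu-\nu)^2}{4G_vh}-P,\qquad
P=12\int_\Lambda E+4T\int\ln(N^+N^-). \tag{5}
$$

Here $\int=\int d^3p/(2\pi)^3$, $E=\sqrt{p^2+m^2}$, and

$$
N^+=1+3\Phi z_++3\bar\Phi z_+^2+z_+^3,\qquad z_\pm=e^{-(E\mp\nu)/T}.
$$

The function $N^-$ is obtained by $z_+\to z_-$ and $\Phi\leftrightarrow\bar\Phi$. As in Ref. [8], only the vacuum term is cut off.

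Denoting partial derivatives by subscripts, we put

$$
\rho=P_\nu,\quad s=P_m=-\langle\bar qq\rangle,\quad \chi=P_{\nu\nu},\quad Z=G_v\rho^2,\quad S=G_ss^2 .
$$

The gap equations are

$$
m=m_0+2G_shs,\qquad \mu=\nu+2G_vh\rho . \tag{6}
$$

The functions $N^\pm$ are sums of exponentials of $\nu$ with nonnegative coefficients, so $\chi>0$ at $T>0$. The second gap equation therefore selects the unique maximum of $\Omega$ in $\nu$, which we call $R$. Equivalently,

$$
R=\min_\rho\,(F-\mu\rho),\qquad
F=\mathcal U+\frac{(m-m_0)^2}{4G_sh}+G_vh\rho^2+K, \tag{7}
$$

where $K=\sup_\nu(\nu\rho-P)$. Indeed, completing the square gives $F-\mu\rho\ge\Omega$ for all $\rho$ and $\nu$, with equality when $\rho=P_\nu$ and the second gap equation holds.

We write $\Phi=\varphi+\delta$ and $\bar\Phi=\varphi-\delta$. The equilibrium state is the global minimum of $R$ in $m$ and $\varphi$. Negative masses are never favored, and $s<\rho_\Lambda\equiv2\Lambda^3/\pi^2$ for $m>0$. It is thus enough to consider $0\le m\le m_0+2G_s\rho_\Lambda$.

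The sign problem makes the treatment of $\delta$ a matter of prescription. In Sec. III it may be fixed by any rule that keeps the loops in their range and gives $\delta=0$ at $\mu=0$. In Sec. IV we set $\delta=0$, as in Refs. [9,11,14].

## III. ENTANGLEMENT AND THE PHASE STRUCTURE OF COLD MATTER

At $T=0$ the potential $\mathcal U$ vanishes and $K$ becomes

$$
K_0=-\frac6{\pi^2}\int_{p_F}^\Lambda p^2E\,dp,\qquad \rho=\frac{2p_F^3}{\pi^2}. \tag{8}
$$

The resulting function $F_0$ still depends on the Polyakov loop through $h$. Let $\varepsilon(\rho,h)=\min_mF_0$. For $\rho\le\rho_\Lambda$ the mass obeys

$$
1-\frac{m_0}m=\frac{12G_sh}{\pi^2}\int_{p_F}^\Lambda\frac{p^2dp}{E}. \tag{9}
$$

The left side increases with $m$ and the right side does not, so there is a single solution $m(\rho,h)$. For $\rho<\rho_\Lambda$ it increases strictly with $h$ and decreases strictly with $\rho$. The same is true of

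$$
s(\rho,h)=\frac6{\pi^2}\int_{p_F}^\Lambda p^2\,\frac mE\,dp,
$$

which vanishes at $\rho_\Lambda$. Differentiation at the minimum gives

$$
\varepsilon_h=G_v\rho^2-G_ss^2(\rho,h),\qquad
\varepsilon_\rho=\sqrt{p_F^2+m^2}+2G_vh\rho . \tag{10}
$$

The first expression decreases strictly with $h$. Hence $\varepsilon$ is strictly concave in $h$ and has no minimum between $\eta$ and 1. The energy density of homogeneous matter is therefore

$$
\varepsilon(\rho)=\min\{\varepsilon(\rho,1),\ \varepsilon(\rho,\eta)\},\qquad 0\le\rho\le\rho_\Lambda. \tag{11}
$$

The two entries are NJL equations of state, with couplings $(G_s,G_v)$ at $\Phi=0$ and $(\eta G_s,\eta G_v)$ at $\Phi=1$. Their difference is

$$
\varepsilon(\rho,\eta)-\varepsilon(\rho,1)=G_s\int_\eta^1s^2(\rho,h)\,dh-(1-\eta)G_v\rho^2 . \tag{12}
$$

It decreases strictly with $\rho$, has a positive value $B$ at $\rho=0$, and is negative at $\rho_\Lambda$. It thus has exactly one zero $\rho_\times$, which decreases as $G_v$ grows.

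By Eq. (10), the slope of $\varepsilon(\rho)$ drops at $\rho_\times$ by more than $2(1-\eta)G_v\rho_\times$. A point where the slope drops cannot minimize $\varepsilon-\mu\rho$ for any $\mu$. The density must jump over $\rho_\times$, which proves (A).

The crossing occurs at moderate density. At $p_F=0.36$ and $h=1$, replacing $E$ by $p$ bounds the right side of Eq. (9) by 0.886. This gives $m<0.0483$, $s<0.0041$ and $s^2/\rho^2<0.19$. For $G_v\ge G_s/5$ it follows that $\varepsilon_h>0$ for all $h$ and $0.36\le p_F\le\Lambda$. Thus $\rho_\times$ corresponds to a baryon density below $0.42\ \mathrm{fm}^{-3}$. From this density up to the cutoff, the state $\Phi=0$ is not even metastable.

Strong repulsion does not make the jump small. Put $\rho=\xi/\sqrt{G_v}$ and $\mu=\omega\sqrt{G_v}$. The minimizing $\xi$ stays bounded, because $\varepsilon(\rho)-\varepsilon(0)\ge\eta\xi^2$. As $G_v\to\infty$,

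$$
\varepsilon(\rho)-\varepsilon(0)-\mu\rho\ \to\ \min\{\xi^2,\ B+\eta\xi^2\}-\omega\xi
$$

uniformly for bounded $\xi$. The two minima lie at $\xi=\omega/2$ and $\xi=\omega/2\eta$. Equating their depths gives the transition point and the ratio of the coexisting densities,

$$
\frac{\mu_c^2}{G_v}\to\frac{4\eta B}{1-\eta},\qquad \frac{\rho_+}{\rho_-}\to\frac1\eta=2.5 . \tag{13}
$$

The argument extends to a temperature-independent potential $\mathcal U_0(h)\ge0$ that vanishes at $h=1$ and is concave on some interval $[h_1,1]$. For $\rho<\rho_\Lambda$ no minimum of $\varepsilon+\mathcal U_0$ lies inside this interval. If $(1-h)G_v\rho_\Lambda^2>\mathcal U_0(h)$ for some $h$, the minimum leaves $h=1$ before $\rho_\Lambda$, and it must do so by a jump. By Eq. (10) the slope again drops.

In the model of Ref. [11], $h=1-\varphi^2$ and $d\mathcal U_0/d(\varphi^2)\propto[(1-\varphi)(1+3\varphi)]^{-1}$, which decreases for $\varphi<1/3$. The first order observed there is therefore proved for all couplings satisfying the above inequality.

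We now turn on the temperature. Since $\max(1,z_\pm^3)\le N^\pm\le(1+z_\pm)^3$, the function $P$ lies between its $T=0$ value and that of a free Fermi gas. Using $p^2dp\le E^2dE$, their difference for $\nu\ge0$ is at most

$$
\frac{6T}{\pi^2}\int_{-\infty}^\infty E^2\ln\left(1+e^{-|E-\nu|/T}\right)dE=\nu^2T^2+\frac{7\pi^2}{30}T^4 .
$$

Taking $\nu=\sqrt{p_F^2+m^2}$ as a trial value in $K$, we get

$$
K_0-O(T^2)\le K\le K_0, \tag{14}
$$

uniformly for bounded $\rho$ and $m$ and independently of $G_v$.

Only two properties of $\mathcal U$ are needed. As $T\to0$, it is bounded below by $-o(1)$ everywhere, and it tends to zero uniformly on each set $\varphi\le\varphi_1<1$. For Eq. (3) both are evident. For Eq. (4) they follow from

$$
H=(1-\varphi)^3(1+3\varphi)+3\delta^2(2+8\varphi+2\varphi^2-\delta^2),\qquad |\delta|\le\tfrac12 .
$$

Let $G_v\ge G_0$. By Eq. (12), $Z_\times=G_v\rho_\times^2$ increases with $G_v$. It lies between $Z_0=Z_\times(G_0)>0$ and $Z_1=B/(1-\eta)$. For $0<d\le1/2$ consider two trial states,

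$$
\begin{aligned}
\rho_1&=(1-d)\rho_\times, & m&=m(\rho_\times,1), & h&=1,\\
\rho_2&=(1+d)\rho_\times, & m&=m(\rho_\times,\eta), & h&=\eta .
\end{aligned}
$$

Expand their energies about $\rho_\times$. The linear terms from $K_0$ have a negative sum, because the first mass is the larger. Also $\partial_\rho^2K_0\le p_F/3\rho\le\Lambda/\rho_\times$ between $\rho_1$ and $\rho_2$. Hence

$$
F_0^{(1)}+F_0^{(2)}-2\varepsilon(\rho_\times)\le-2d(1-\eta)Z_0+d^2(2Z_1+\Lambda\rho_\Lambda). \tag{15}
$$

With $d=(1-\eta)Z_0/(2Z_1+\Lambda\rho_\Lambda)$, the right side is $-\gamma$, where $\gamma=d(1-\eta)Z_0>0$ does not depend on $G_v$.

At finite $T$ we realize the first state by $\varphi=0$ and approximate the second by $\varphi=\varphi_1<1$. Whatever $\delta$ is, this raises $F_0^{(2)}$ by at most $\frac94Z_1(h-\eta)$. We fix $\varphi_1$ so close to 1 that this amount is below $\gamma/2$.

Suppose that an equilibrium state at some $\mu$ had the density $\rho_\times$. By Eqs. (7) and (14) it would satisfy

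$$
R\ge\varepsilon(\rho_\times)-\mu\rho_\times-o(1).
$$

On the other hand, its $R$ cannot exceed the average of $F-\mu\rho$ over the two trial states, so

$$
R\le\varepsilon(\rho_\times)-\mu\rho_\times-\gamma/4+o(1).
$$

The error terms do not depend on $\mu$ or $G_v$, and the two inequalities conflict below some $T_*>0$. The density vanishes at $\mu=0$ and, by Eq. (6), grows without bound with $\mu$. Since it omits the value $\rho_\times$, it is discontinuous. This proves (B).

Both (A) and (B) remain true if the medium integrals are also cut off at $\Lambda$. The density then tends to $\rho_\Lambda>\rho_\times$, and one only has to reduce $d$ so that $(1+d)\rho_\times(G_0)<\rho_\Lambda$.

## IV. THERMODYNAMIC STABILITY AT FINITE TEMPERATURE

From now on $\Phi=\bar\Phi=\varphi$ and $\mu\ge0$, so that $\nu,\rho\ge0$. Primes denote derivatives in $\varphi$. The factorization $N^\pm=(1+z_\pm)[1+(3\varphi-1)z_\pm+z_\pm^2]$ gives

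$$
P_\varphi=12T\!\int(g_++g_-),\quad P_{\varphi\varphi}=-36T\!\int(g_+^2+g_-^2),\quad
g_\pm=\frac1{2\cosh\frac{E\mp\nu}T+3\varphi-1}. \tag{16}
$$

On solutions of Eq. (6),

$$
R_\varphi=\mathcal U'-P_\varphi+h'(Z-S). \tag{17}
$$

The Hessian of $R$ is $\Omega_{ij}-\Omega_{i\nu}\Omega_{j\nu}/\Omega_{\nu\nu}$, with $i,j\in\{\varphi,m\}$. Put $\lambda=-h'/h$ and $\kappa=h''/h'+2\lambda$. At a stationary point, the second derivative along $(d\varphi,dm)=(1,y)$ is

$$
\begin{aligned}
D(y)={}&\mathcal U''-\kappa\,\mathcal U'+\kappa P_\varphi-P_{\varphi\varphi}+2(\lambda s-P_{\varphi m})y\\
&+\Big(\frac1{2G_sh}-P_{mm}\Big)y^2+\frac{(\lambda\rho-\rho_\varphi-\rho_my)^2}{\chi+1/(2G_vh)} .
\end{aligned}\tag{18}
$$

We shall find a value $\varphi_*$ at which every stationary point has $D(y)<0$ for some $y$. We take $\varphi_*=1$ for the potential (3) and $\varphi_*=1/3$ for the potential (4).

Such an instability forces a first-order transition if the equilibrium state at $\mu=0$ has $\varphi<\varphi_*$. On $[0,\varphi_*]$ one has $\mathcal U'\le C|h'|$ for some constant $C$, and $P_\varphi>0$. As $\mu\to\infty$, $S$ stays bounded and $Z\to\infty$, so $R_\varphi<0$ on this interval. At large $\mu$ the equilibrium state therefore has $\varphi\ge\varphi_*$.

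Consider the set of $\mu$ admitting a global minimum with $\varphi\ge\varphi_*$, and the set admitting one with $\varphi<\varphi_*$. The first is closed by compactness. So is the second, since a sequence of minima with $\varphi\uparrow\varphi_*$ would accumulate at a stationary point with $D\ge0$. Two nonempty closed sets covering the half-line must intersect. At a common point, two global minima with different Polyakov loops coexist.

We begin with the polynomial potential. At $\varphi=1$ one has $h=0.4$, $h'=-1.6$, $\lambda=4$, $\kappa=9.75$, and

$$
A\equiv\mathcal U'=T^4(1.95t-2.625t^2+7.44t^3),\qquad \mathcal U''=A+14.25T^4 . \tag{19}
$$

The quarks form a free gas with Fermi functions $n_\pm$, and $g_\pm=n_\pm(1-n_\pm)\le1/4$. Consequently

$$
Q\equiv P_\varphi=T^2\chi,\qquad -P_{\varphi\varphi}\le\tfrac34Q,\qquad A=Q+1.6(Z-S), \tag{20}
$$

where the last equality is the stationarity condition. The susceptibility can be written as

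$$
\chi=\frac{6}{\pi^2T}\int_{-\infty}^\infty\frac{\mathcal N(E)\,dE}{4\cosh^2\frac{E-\nu}{2T}},\qquad
\mathcal N=|E|\sqrt{E^2-m^2}\;\theta(|E|-m). \tag{21}
$$

The even function $\mathcal N$ increases with $|E|$ and decreases with $m$. Hence $\chi_m\le0$ and, after integration by parts, $\chi_\nu\ge0$. We also have $\rho=\int_0^\nu\chi\,d\nu'$ and

$$
\rho_\varphi=T^2\chi_\nu=12\int[q(n_+)-q(n_-)],\qquad q(n)=n(1-n)(1-2n).
$$

Since $dq/dn\le1$ on $[0,1]$, it follows that

$$
P_{\varphi m}\le0,\qquad \rho_m\le0,\qquad 0\le\rho_\varphi\le\rho . \tag{22}
$$

The mass at such a stationary point is small. From $s\le3\Lambda^2m/\pi^2$ and Eq. (6) we get $m\le m_0/(1-0.519)<0.0115$. Then $|m-m_0|<0.006$ and $1.6S<1.8\times10^{-5}$. The inequalities $E^2-m^2\le\mathcal N\le E^2$ give

$$
\chi_0-\zeta\le\chi\le\chi_0,\qquad \chi_0=\frac{6\nu^2}{\pi^2}+2T^2,\qquad \zeta=8.1\times10^{-5}. \tag{23}
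$$

We treat the two parameter ranges of Table I. Its remaining entries are defined below.

**Table I.** Constants in the stability estimate. Bounds are rounded in the safe direction.

| | Range 1 | Range 2 |
|---|---|---|
| Coupling | $G_v\ge G_s/2$ | $G_v\ge G_s$ |
| Temperature | $0<T\le0.130$ | $0.130\le T\le0.155$ |
| $X$ | 0.148 | 0.120 |
| $c_0$ | $2.44\times10^{-3}$ | $2.61\times10^{-3}$ |
| $c_2$ | 0.278 | 0.260 |
| $A/T^2$ | $\ge0.3459$ | $\ge0.2918$ |
| $A/T^4$ | $\ge20.47$ | from 12.149 to 20.48 |
| $\Theta_0$ | $-0.053$ | $0.423$ |
| $\beta$ | 0.723 | 1.22 |
| $[r_1,r_2]$ | $[0,\ 0.428]$ | $[0.097,\ 0.412]$ |
| $\Theta(r_1)$ | $<-0.05$ | $<-0.09$ |
| $\Theta(r_2)$ | $<-0.06$ | $<-0.12$ |

First we show that $\chi_0<X$. Otherwise $\nu^2\ge\pi^2(X-2T^2)/6$, and integration of Eq. (23) gives $\rho\ge\nu[(X+4T^2)/3-\zeta]$. Therefore

$$
\rho^2\ge0.182\,(X-2T^2)(X+4T^2)^2=0.182\,(X^3+6X^2T^2-32T^6).
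$$

The stationarity condition would then require

$$
A\ge XT^2+0.2912\,G_v(X^3+6X^2T^2-32T^6)-2\times10^{-5}. \tag{24}
$$

For $T\le0.155$, Eq. (19) gives $A\le0.0511T-0.037T^2$. Insert the smallest $G_v$ of the range in Eq. (24) and use $T^6\le T_{\max}^4T^2$. The result is

$$
c_0-0.0511T+c_2T^2\le0 .
$$

This is impossible, because $4c_0c_2>2.7\times10^{-3}>0.0511^2$ in both ranges. Thus $\chi\le\chi_0<X$.

Next we control the mass derivatives. Direct differentiation gives

$$
\begin{aligned}
P_{mm}&=12\!\int_\Lambda\frac{p^2}{E^3}-12\!\int(n_++n_-)\frac{p^2}{E^3}+\frac{12}T\!\int\frac{m^2}{E^2}(g_++g_-),\\
\rho_m&=-\frac{12}T\int\frac mE(g_+-g_-).
\end{aligned}
$$

Since $p^4/E^3\ge p-3m$, the first term of $P_{mm}$ is at least $(6/\pi^2)(\Lambda^2/2-3m\Lambda)>0.11$. The magnitude of the second is at most its massless value $\chi_0/2<0.074$. The third is at least $\rho_m^2/\chi$ by the Cauchy–Schwarz inequality. The first two bounds apply equally to the vacuum and medium parts of $s/m$. Hence

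$$
P_{mm}\ge\rho_m^2/\chi,\qquad s>0 . \tag{25}
$$

Now choose $y=-2\lambda G_shs<0$ in Eq. (18). Then

$$
2\lambda sy+\frac{y^2}{2G_sh}=-12.8S,\qquad -2P_{\varphi m}y\le0 .
$$

By Eq. (22), $0\le4\rho-\rho_\varphi\le4\rho$ and $\rho_my\ge0$. The last numerator in Eq. (18) is therefore at most $16\rho^2+\rho_m^2y^2$. By Eq. (25), the contribution of $\rho_m^2y^2$ is compensated by $-P_{mm}y^2$. With $x=0.8G_v\chi$ we obtain

$$
\begin{aligned}
D&\le14.25T^4-8.75A+10.5Q-12.8S+\frac{12.8Z}{1+x}\\
&\le14.25T^4-0.75A+2.5Q-8(A-Q)\frac x{1+x}.
\end{aligned}\tag{26}
$$

The second line uses the stationarity condition and $S\ge0$.

Put $r=Q/A$. Both $A/T^2$ and $A/T^4$ decrease with $T$ for $T\le T_0$, which gives their bounds in Table I. Together with $\max(0,2T^2-\zeta)\le\chi<X$, these bounds imply

$$
r_1\le r\le r_2,\qquad x=0.8G_v\frac A{T^2}\,r\ge\beta r,\qquad \frac{14.25T^4}A-0.75\le\Theta_0 .
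$$

Therefore

$$
\frac DA\le\Theta(r)\equiv\Theta_0+2.5r-\frac{8\beta r(1-r)}{1+\beta r}. \tag{27}
$$

The function $\Theta$ is convex on $[0,1]$ and negative at $r_1$ and $r_2$. Thus $D<0$ throughout both ranges.

At $\mu=0$ and $\varphi=1$, Eq. (17) gives $R_\varphi\ge A-2T^4>0$, so the equilibrium state has $\varphi<1$. This completes the proof of (C).

One of the two coexisting phases lies on the boundary $\varphi=1$, because the polynomial potential has no barrier there. The instability itself does not depend on imposing that boundary. At large $\mu$ there is no stationary solution with $\varphi\le1$, and by Eq. (27) no stable branch can pass through $\varphi=1$.

For the logarithmic potential both phases lie inside the physical range. At $\varphi=1/3$ one has $h=26/27$ and $\kappa=9/2+36/65$, which lies between 5.053 and 5.054. Also

$$
\mathcal U''=3\,\mathcal U'=WT^4,\qquad W=15.75t^3-15.2t^2+2.47t-3.51 . \tag{28}
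$$

For $T\le125$ MeV we have $t\ge1.52$ and $W>20.4$. At $\nu=0$ the integrals (16) are bounded by their massless values,

$$
P_\varphi\le\frac{6T^4}{\pi^2}\int_0^\infty\frac{u^2du}{\cosh u}=\frac{3\pi}4T^4,\qquad
-P_{\varphi\varphi}\le\frac{9T^4}{\pi^2}\int_0^\infty\frac{u^2du}{\cosh^2u}=\frac34T^4 . \tag{29}
$$

Take $G_0=G_s$ in (B). It remains to treat the compact interval $T_*\le T\le125$ MeV.

At a stationary point with $\varphi=1/3$, Eq. (17) gives $Z\le S+\mathcal U'/|h'|$. The right side is bounded independently of $G_v$, so $\rho\to0$ uniformly as $G_v\to\infty$. On this temperature interval $\chi$ has a positive lower bound for bounded $m$ and $\nu$. Since $\rho$ increases with $\nu$, it follows that $\nu\to0$ uniformly. Then $\rho_\varphi\to0$ as well, because it is odd in $\nu$. The last term of Eq. (18) at $y=0$ tends to zero, and

$$
\frac{D(0)}{T^4}\le-\Big(\frac\kappa3-1\Big)W+\frac{3\pi}4\kappa+\frac34+o(1)<-13.9+12.7+o(1). \tag{30}
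$$

This is negative for all sufficiently large $G_v$.

Finally, $(1-\varphi)(1+3\varphi)\le4/3$ implies

$$
\frac{\mathcal U'}{T^4}=\varphi\left[\frac{21t^3}{(1-\varphi)(1+3\varphi)}-a\right]\ge\varphi W .
$$

At $\mu=0$ and $\varphi\ge1/3$ we thus have $R_\varphi\ge(6.8-3\pi/4)T^4>0$, since $P_\varphi$ decreases with $\varphi$. The equilibrium state at $\mu=0$ has $\varphi<1/3$, and (D) follows.

## V. CONCLUDING REMARKS

In the EPNJL model with an entangled vector vertex, no strength of the repulsion turns the phase diagram into a pure crossover. Dense matter can reduce its repulsive energy by raising the Polyakov loop. At low temperature the energy is concave in the entanglement factor, so this happens by a jump. If only the scalar vertex is entangled, as in Ref. [15], the term $G_v\rho^2$ is absent from $\varepsilon_h$ in Eq. (10), and cold matter keeps $\Phi=0$.

The results cover the couplings proposed in the literature. With the NJL parameters used here and the ratio $G_v/G_s=0.33$ of Ref. [9], the assumption $\Phi=0$ at $T=0$ fails before three times nuclear saturation density. For the range $G_v\ge G_s$ favored in Ref. [10], statement (C) gives a first-order transition up to at least 155 MeV. This is close to the crossover temperature of about 173 MeV to which the model is tuned at $\mu=0$.

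Our temperatures are lower bounds, and the end point itself has not been located. The transition found here need not be the continuation of the chiral line followed in Ref. [10]; a separate chiral transition may still soften as $G_v$ grows. All statements refer to homogeneous mean fields without pairing. The explicit temperatures in (C) and (D) also use $\Phi=\bar\Phi$ and uncut thermal integrals, whereas Ref. [10] treats $\Phi$ and $\bar\Phi$ as independent.

These are properties of the model and should not be read as predictions for QCD. With the potential (3), the entropy density of the cold phase with $\Phi=1$ tends to $-3.72\,T_0^3$ as $T\to0$, which is unphysical. Applications to compact stars or to the high-density region of FAIR and NICA therefore require a change of the vector vertex or of the low-temperature Polyakov potential.
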